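\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\om}{\omega}
\newcommand{\one}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}

\title{Hidden scenes determined from steady light transport\\ at a small aperture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Non-line-of-sight imaging infers hidden surfaces from the light they return by way of a visible wall. This light obeys the rendering equation, which accounts for shadows and for reflections of every order, whereas existing uniqueness theory treats a linear approximation with one hidden reflection. Does the full equation determine the hidden scene? We prove that it does when the reflection law is analytic in the directions and glossy, in the sense that the reflected light determines the incident light. Steady measurements through an arbitrarily small aperture then determine the shape and the reflectance of any connected, piecewise $C^1$ room, behind any number of corners. Neither hypothesis on the reflection law can be dropped. A matte surface with an arbitrarily weak spherical Gaussian or GGX lobe satisfies both. For purely Lambertian scenes we prove that steady, direction-free measurements on a small flat patch determine the surfaces facing it and their albedo, including those in the missing cone. This second result allows all interreflections but assumes that no reflecting point is visible from only part of the patch.
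\end{abstract}

\noindent\textbf{Keywords:} rendering equation; non-line-of-sight imaging; singular decomposition; unique reconstruction; radiosity

\section{Introduction}

An object hidden behind a corner still sends light to an observer, since that light can bounce off a wall on the way. Recovering the object from this indirect light is called non-line-of-sight (NLOS) imaging. It has been demonstrated in many experiments, with applications in robotic vision and remote sensing \cite{Velten,OToole,Faccio}.

In geometric optics the light in a room $\Omega\subset\rr^3$ with opaque boundary $S$ is described by the rendering equation \cite{Kajiya}:
\begin{equation}\label{eq:render}
L(z,\om)=\int_{\om'\cdot\nu(z)>0} f(z,\om,\om')\,\big[L(J(z,\om'))+L_{\rm in}(z,\om')\big]\,\om'\cdot\nu(z)\rd\om' .
\end{equation}
Here $L(z,\om)$ is the radiance leaving $z\in S$ in direction $\om$, the vector $\nu$ is the inner normal, and $L_{\rm in}$ is the illumination supplied by the experimenter. The map $J$ follows a ray to the next wall and reverses it, so it carries all information on shape and shadows. The kernel $f$ is the bidirectional reflectance distribution function (BRDF). It describes how the wall redistributes light among directions. A BRDF that does not depend on the directions is called Lambertian.

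The experimenter controls and observes only the rays through a small aperture, and these may all end on one small piece of wall. Both $\Omega$ and $f$ are unknown. This leads to the basic question of the subject: do such measurements determine the scene?

The available answers concern simplified models. The usual one keeps a single reflection in the hidden scene, ignores occlusion, and uses the time of flight \cite{Marco}. It is linear and can be inverted explicitly \cite{OToole}. Qiu, Shi, Wang and Wu \cite{Qiu} recently characterized what its directional version determines, including from a small patch of wall. Fermat paths \cite{Xin} locate surfaces that are suitably oriented toward the wall, while surfaces with other orientations form the \emph{missing cone} \cite{Liu}. Royo et al.\ \cite{Royo} single out the missing cone and the restriction to one corner as two fundamental limitations, and use higher reflections to image planar configurations around two corners. Steady-state methods were demonstrated in \cite{Chen}. In a related direction, Chung \cite{Chung} proved uniqueness for a source hidden behind one corner of a known domain filled with a known scattering medium. We know of no uniqueness theorem for \eqref{eq:render} with unknown hidden geometry.

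There is reason to doubt that one holds. Light from a remote part of the room is averaged over directions at each reflection, and it arrives mixed with light from every other part. Moreover, free transport has no unique continuation property, since neighbouring rays do not interact. We show that reflection can supply this property. If the reflection operator of a wall loses no information, then a piece of wall that has been reconstructed can serve as a new aperture. The walls visible from it are reconstructed next, and the procedure exhausts the room.

Each step uses the singular decomposition of inverse transport theory. The response is split into unscattered, once scattered and multiply scattered parts, and the second part singles out one scattering point. The technique is due to Choulli and Stefanov \cite{CS}; a version with interior measurements is in \cite{HKLT}. In computer vision, the separation of reflection orders appears in \cite{Seitz}, and the geometric constraint satisfied by once reflected light is used in \cite{Mather}. Treating reflection as an operator to be inverted goes back to Ramamoorthi and Hanrahan \cite{RH}, and has been proposed for NLOS imaging with a known wall, see \cite[Section 4.2]{Maeda}. Our contribution is to combine these ideas into an exact transfer of the whole measurement operator from one unknown wall to the next.

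Lambertian reflection has rank one, so it needs another argument. We use the fact that the light emitted by a flat Lambertian patch is a conormal derivative of an axially symmetric harmonic function in $\rr^4$. This is related to the quasipotentials of Moon and Spencer \cite{Moon} and to Weinstein's potential theory \cite{Weinstein}. It makes available the method of singular sources of Isakov \cite{Isakov} and Kirsch and Kress \cite{KK}. Neither of our results uses the time of flight. Both therefore apply to time-resolved data as well, after integration in time.

Section~\ref{sec:setup} describes the model and the measurements. Section~\ref{sec:glossy} proves uniqueness for glossy scenes, and Section~\ref{sec:examples} verifies the hypothesis for two common reflection laws. Lambertian scenes are treated in Section~\ref{sec:lambert}. Section~\ref{sec:concl} lists what remains open.

\section{Problem setup}\label{sec:setup}

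Throughout, $\Omega\subset\rr^3$ is a bounded connected Lipschitz domain whose boundary $S$ is a $C^1$ surface outside a closed set of zero area. We write $S^\circ$ for this $C^1$ part. Polyhedra are included, and $S$ may be disconnected. Set
\[
H_z=\{\om\in\mathbb S^2:\om\cdot\nu(z)>0\},\qquad \Sigma=\{(z,\om):z\in S^\circ,\ \om\in H_z\}.
\]
We equip $H_z$ with $\mathrm d\mu_z=\om\cdot\nu(z)\rd\om$ and $\Sigma$ with $\mathrm d\mu=\mathrm d\mu_z\rd S(z)$. For $W\subset S^\circ$, let $\Sigma|_W$ be the part of $\Sigma$ over $W$.

A ray that starts in $\overline\Omega$ and runs into $\Omega$ is \emph{regular} if it first hits $S$ at a point of $S^\circ$, and does so transversally. If $(z,\om)\in\Sigma$ is regular with end point $z'$, then $J(z,\om)=(z',-\om)$. We use two standard consequences of the area formula and the implicit function theorem.
\begin{enumerate}[label=(G\arabic*)]
\item The regular rays form an open subset of $\Sigma$ of full measure. On it $J$ is a continuous involution. It preserves $\mu$, which is the invariant measure on lines.
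\item Fix a point of $\overline\Omega$ and a subset of $S$ of zero area. For almost every direction, the open ray from that point misses the subset and is nowhere tangent to $S^\circ$.
\end{enumerate}
Changing variables from direction to end point gives $\mathrm d\mu_z=\pi G(z,z')\rd S(z')$, with the form factor
\begin{equation}\label{eq:G}
G(z,z')=V(z,z')\,\frac{\big((z'-z)\cdot\nu(z)\big)\big((z-z')\cdot\nu(z')\big)}{\pi|z-z'|^4},\qquad \int_S G(z,z')\rd S(z')=1 .
\end{equation}
Here $V=1$ if the open segment from $z$ to $z'$ lies in $\Omega$, and $V=0$ otherwise.

A \emph{scene} is a pair $(\Omega,f)$, where $f\ge0$ is measurable and satisfies, for some $\kappa<1$,
\begin{equation}\label{eq:brdf}
f(z,\om,\om')=f(z,\om',\om),\qquad \int_{H_z}f(z,\om,\om')\rd\mu_z(\om')\le\kappa .
\end{equation}
Let $K_z$ be the operator on $L^2(H_z,\mu_z)$ with kernel $f(z,\cdot,\cdot)$, and let $K$ be the operator on $L^2(\Sigma,\mu)$ that acts as $K_z$ over each $z$. It is self-adjoint, and $\|K\|\le\kappa$ by Schur's test. Composition with $J$ is a self-adjoint unitary operator, also denoted by $J$. We may thus define
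\[
\Lambda=J(I-KJ)^{-1}=J+JKJ+JKJKJ+\cdots,
\]
which maps radiance emitted by the walls to radiance incident on them.

The instrument consists of an open planar disc $D$ with $\overline D\subset\Omega$ and unit normal $e$, together with a nonempty open set of rays
\[
A\subset D\times\{\om\in\mathbb S^2:\om\cdot e>0\},
\]
equipped with the measure $\mathrm d\mu=\om\cdot e\rd\om\rd x$. Both the aperture and the field of view may be arbitrarily small. The instrument is transparent. It emits radiance $g$ along the rays of $A$ and records the radiance returning along them.

If $(x,\om)\in A$ is regular with end point $z$, put $q(x,\om)=(z,-\om)$. As in (G1), the regular rays are open and of full measure in $A$, and $q$ is a measure-preserving homeomorphism from them onto an open subset of $\Sigma$. Define the isometry $Q:L^2(A)\to L^2(\Sigma)$ by $Qg=g\circ q^{-1}$ on this subset and $Qg=0$ elsewhere. Equation \eqref{eq:render} becomes $L=K(JL+Qg)$, and the recorded radiance is $Q^*L$. The measurement operator is therefore
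\begin{equation}\label{eq:M}
M=Q^*(I-KJ)^{-1}KQ=Q^*(K+K\Lambda K)Q .
\end{equation}

We call a scene \emph{admissible} if $f(z,\cdot,\cdot)$ is real analytic on $H_z\times H_z$ for almost every $z$. Only measurability is required in $z$. The BRDF is \emph{black} at $z$ if $K_z=0$. It is \emph{glossy} at $z$ if, for $g\in L^2(H_z,\mu_z)$,
\begin{equation}\label{eq:glossy}
K_zg=0\ \text{ a.e.\ on a nonempty open subset of }H_z\quad\Longrightarrow\quad g=0 .
\end{equation}
If $f(z,\cdot,\cdot)$ is analytic up to the boundary, this says just that $K_z$ is injective. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(\Omega_1,f_1)$ and $(\Omega_2,f_2)$ be admissible scenes containing the same instrument, and let $f_1$ be glossy almost everywhere. If $M_1=M_2$, then $\Omega_1=\Omega_2$ and $f_1=f_2$ almost everywhere.
\end{theorem}

\section{Reconstructing a glossy scene}\label{sec:glossy}

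We prove a more general statement, in which only the walls used as relays need to be glossy. Fix an open set $\G\subset S_1^\circ$. Let $Z_1\subset S_1^\circ$ be the set of end points of the regular rays of the instrument. Inductively, let $Z_{k+1}$ be the set of end points of regular rays issuing from $Z_k\cap\G$. These sets are open, and we put $Z=\bigcup_k Z_k$.

\begin{theorem}[Unique reconstruction along glossy relays]\label{thm:relay}
Let $(\Omega_1,f_1)$ and $(\Omega_2,f_2)$ be admissible scenes containing the same instrument. Suppose that $f_1$ is black almost nowhere and is glossy almost everywhere on $\G$. If $M_1=M_2$, then $Z\subset S_2$ and $f_1=f_2$ almost everywhere over $Z$.
\end{theorem}

\begin{remark}
Glossiness cannot be dropped from Theorem~\ref{thm:main}. Let $\Omega$ be a ball and $f=a(z)/\pi$, with $0<a\le\kappa$. Then $G\equiv1/|S|$, so $G(I-aG)^{-1}=G/(1-\bar a)$, where $\bar a$ is the mean of $a$. Hence $M$ depends on $a$ only through $a|_{Z_1}$ and $\bar a$.
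\end{remark}

\begin{remark}
Analyticity cannot be replaced by smoothness, because of a gauge of the kind studied in \cite{ST}. Let $\Omega$ be a ball and let $f$ be smooth and glossy. Take a small nonzero $\psi\in C_c^\infty(\Sigma)$ with $\psi\circ J=-\psi$, supported on rays that miss $\overline D$. Put $w=e^\psi$ and $\tilde f=w(z,\om)w(z,\om')f$. Then $\tilde f\ne f$ is smooth and glossy, and satisfies \eqref{eq:brdf} with a slightly larger $\kappa$. Since $\tilde K=wKw$, $wJw=J$ and $wQ=Q$, formula \eqref{eq:M} gives $\tilde M=M$.
\end{remark}

The induction treats the instrument and the reconstructed walls in the same way. A \emph{port} is either the set $A$ of the instrument, or a set $A=\Sigma|_W$ with $W\subset S^\circ$ open and nonempty. The \emph{response} of the port is $M$ in the first case and $\one_A\Lambda\one_A$ in the second. In the second case we put $q=J$ and $Q=J\one_A$. Since $\Lambda=J+J(K+K\Lambda K)J$, the response of any port splits as $P_0+P_1+P_2$, where
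\begin{equation}\label{eq:split}
P_1=Q^*KQ,\qquad P_2=Q^*K\Lambda KQ,
\end{equation}
and where $P_0=0$ for the instrument and $P_0=\one_AJ\one_A$ for a wall. The three terms describe light that is reflected zero times, once, and at least twice.

The proof rests on three lemmas. The first separates the terms in \eqref{eq:split}.

\begin{lemma}\label{lem:sing}
The kernel of $P_i$ is a finite positive measure $m_i$ on $A\times A$. The measure $m_0$ is carried by pairs of rays lying on the same line, $m_1$ by pairs whose lines meet in exactly one point, and $m_2$ by pairs whose lines are skew. In particular, the response determines each $P_i$ without knowledge of the scene.
\end{lemma}

The second lemma moves the measurement around one corner. A port is \emph{common} to two scenes if it is the instrument, or if it is $\Sigma|_W$ with $W$ open in both $S_1^\circ$ and $S_2^\circ$ and with the same inner normals.

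\begin{lemma}\label{lem:step}
Let two admissible scenes have a common port $A$ with equal responses, and let $f_1$ be black almost nowhere. Let $Z_A\subset S_1^\circ$ be the set of end points of the regular rays of $A$ in the first scene. Then there is an open set $W\subset Z_A$, of full measure in $Z_A$, such that:
\begin{enumerate}[label=(\roman*)]
\item almost every ray of $A$ has the same end point in the two scenes;
\item $W$ is open in $S_2^\circ$, the inner normals agree on $W$, and $f_1=f_2$ almost everywhere over $W$;
\item if $f_1$ is glossy almost everywhere on a nonempty open set $W'\subset W$, then $\Sigma|_{W'}$ is a common port with equal responses.
\end{enumerate}
\end{lemma}

The third lemma says that the induction reaches every wall. It is the connectivity property behind the ergodicity of stochastic billiards \cite{CPSV}, and we include a short proof.

\begin{lemma}\label{lem:reach}
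If $\G=S_1^\circ$, then $Z=S_1^\circ$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:relay}]
We construct open sets $W_k\subset Z_k$ of full measure in $Z_k$ for which (ii) and (iii) hold. Lemma~\ref{lem:step} applied to the instrument gives $W_1$.

Suppose $W_k$ is given. If $W_k\cap\G$ is empty, then so are all later $Z_j$. Otherwise $A=\Sigma|_{W_k\cap\G}$ is a common port with equal responses. The set $W_k\cap\G$ is dense in $Z_k\cap\G$, and being joined by a regular ray is an open condition. Hence $Z_A=Z_{k+1}$, and Lemma~\ref{lem:step} gives $W_{k+1}$.

Thus $f_1=f_2$ almost everywhere over $Z$. Also $Z\subset S_2$, because $S_2$ is closed and contains the dense subset $\bigcup_k W_k$ of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\G=S_1^\circ$. By Theorem~\ref{thm:relay} and Lemma~\ref{lem:reach}, $S_1\subset S_2$ and $f_1=f_2$ almost everywhere over $S_1$. It remains to exclude additional walls in the second scene.

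Almost every ray of $\Sigma_1$ belongs to one of the ports $\Sigma|_{W_k}$. By Lemma~\ref{lem:step}(i), almost every chord of $\Omega_1$ therefore lies in $\Omega_2$. By Fubini's theorem, $\Omega_1\setminus\Omega_2$ has zero volume. Every neighbourhood of a point of $S_2$ contains a ball disjoint from $\Omega_2$, so $S_2\cap\Omega_1=\emptyset$. As $\Omega_1$ is connected, it follows that $\Omega_1\subset\Omega_2$. Since $S_1\subset S_2$, the set $\Omega_1$ is also relatively closed in $\Omega_2$. Hence $\Omega_1=\Omega_2$.
\end{proof}

We turn to the proofs of the lemmas. For a port $A$, write $A_z=\{\om:(z,\om)\in q(A)\}$, where $q$ is applied to regular rays only. This is an open subset of $H_z$.

\begin{proof}[Proof of Lemma~\ref{lem:sing}]
If $P_0\ne0$, then $m_0$ is carried by the graph of $J$, which consists of pairs of rays on the same line. For $P_1$ we have
\begin{equation}\label{eq:m1}
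\int\varphi\rd m_1=\int_{S^\circ}\int_{A_z}\int_{A_z}\varphi\big(q^{-1}(z,\om),q^{-1}(z,\om')\big)\,f(z,\om,\om')\rd\mu_z(\om)\rd\mu_z(\om')\rd S(z).
\end{equation}
The two rays in this formula both end at $z$, and they are not parallel unless $\om=\om'$. The latter is a null set in the integral.

By \eqref{eq:G}, the operator $KJK$ has the kernel
\[
\pi f(z,\om,\eta)\,G(z,z')\,f(z',-\eta,\om'),\qquad \eta=\frac{z'-z}{|z'-z|},
\]
with respect to $\mu\otimes\mu$. By Tonelli's theorem, $K\Lambda K=\sum_{k\ge0}(KJ)^kKJK$ also has a nonnegative kernel with respect to $\mu\otimes\mu$. So $m_2$ is absolutely continuous. Almost every line is skew to a given line, and thus $m_2$ is carried by skew pairs.

The measures are finite because $\mu(A)<\infty$ and the operators are bounded. The three sets of pairs are disjoint and do not depend on the scene. Each $m_i$ is therefore the restriction of $m_0+m_1+m_2$ to a known set.
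\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
By Lemma~\ref{lem:sing}, the two scenes have the same measure $m_1$ and the same operator $P_2$. Let $A'\subset A$ be the set of rays that are regular in both scenes. It is open and of full measure. Let $z_j(\rho)$ be the end point of $\rho\in A'$ in scene $j$.

\emph{Geometry.} By \eqref{eq:m1}, for $m_1$-almost every pair $(\rho,\rho')$ the intersection point of the two lines is $z_j(\rho)$. This holds for $j=1$ and for $j=2$. Hence $z_1=z_2$ almost everywhere with respect to the first marginal of $m_1$. At a ray $\rho$ with $q_1(\rho)=(z,\om)$, this marginal has $\mu$-density
\[
\int_{A_z}f_1(z,\om,\om')\rd\mu_z(\om').
\]
For almost every $z$ the function $f_1(z,\cdot,\cdot)$ is analytic and not identically zero, so it is positive almost everywhere. Since $A_z$ is open and nonempty, the density is positive for almost every $\rho$. Thus $z_1=z_2$ almost everywhere on $A'$, and by continuity everywhere on $A'$. This proves (i).

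Let $W=z_1(A')=z_2(A')$. The maps $q_j$ are open, so $W$ is open in both $S_1^\circ$ and $S_2^\circ$. The tangent planes therefore agree on $W$. So do the inner normals, since the rays arrive from the inside in both scenes. As $q_1(A\setminus A')$ is a null set, $W$ has full measure in $Z_A$.

\emph{Reflectance.} From now on $q=q_1=q_2$ is restricted to $A'$, and $A_z$ is defined accordingly. It is open and nonempty for every $z\in W$. Formula \eqref{eq:m1} gives $f_1=f_2$ almost everywhere on $A_z\times A_z$, for almost every $z\in W$. Analyticity extends this to $H_z\times H_z$ and proves (ii).

\emph{Transfer.} By (ii), $K_1$ and $K_2$ restrict to the same operator $K$ on $L^2(\Sigma|_W)$. Let $\chi$ be the indicator function of $q(A')$. The equality of the operators $P_2$ reads
\[
\chi K(\Lambda_1-\Lambda_2)K\chi=0,
\]
with both $\Lambda_j$ compressed to $L^2(\Sigma|_W)$. Multiplication by $\one_{W'}$ commutes with $\chi$ and $K$. Let $E$ be the compression of $\Lambda_1-\Lambda_2$ to $L^2(\Sigma|_{W'})$, and let $B$ be the restriction of $\chi K$ to this space. Then
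\[
BEB^*=0 .
\]
If $Bg=0$, then $K_zg(z,\cdot)$ vanishes on $A_z$ for almost every $z\in W'$, and \eqref{eq:glossy} gives $g=0$. So $B$ is injective and $B^*$ has dense range. Hence $E=0$, which is (iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reach}]
We omit the index $1$. The set $Z$ is nonempty, and it contains the end point of each regular ray issuing from it.

Fix $z_0\in S$. Since $\Omega$ is Lipschitz, there are $r>0$ and an open set $C$ of directions with the following property. For $z\in S$ near $z_0$, $\om\in C$ and $0<t\le r$ we have $z+t\om\in\Omega$, and $C\subset H_z$ if $z\in S^\circ$. By (G2), some ray from $z_0$ with direction in $C$ is regular. Call its end point $w$. For $z\in S$ close to $z_0$, the open segment from $z$ to $w$ lies in $\Omega$. This holds near $z$ by the choice of $C$, near $w$ by transversality, and in between by compactness. So all points of $S^\circ$ near $z_0$ are joined to $w$ by regular rays.

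If $z_0\in\overline Z$, one of these points is in $Z$. Then $w\in Z$, and hence all of them are in $Z$. This shows that $\overline Z$ is open in $S$ and that $\overline Z\cap S^\circ=Z$.

Suppose the compact set $S'=S\setminus\overline Z$ is nonempty. Since $\Omega$ is connected, one of its points is equidistant from $\overline Z$ and $S'$. An open ball in $\Omega$ about that point touches $S$ at some $z\in\overline Z$ and at some $z'\in S'$. Choose $y,y'\notin\overline\Omega$ very close to $z,z'$. The segment from $y$ to $y'$ lies in the ball except near its ends. It thus contains a chord of $\Omega$ with one end near $z$, hence in $\overline Z$, and the other end in $S'$. The pairs $(y,y')$ fill an open set, so by (G1) the chord can be chosen regular. Its first end is then in $Z$, which forces the second to be in $Z$ as well. This is a contradiction.
\end{proof}

\section{Verifying glossiness}\label{sec:examples}

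Condition \eqref{eq:glossy} concerns a single point $z$, so we omit $z$ and take $\nu=e_3$. Write $c=\om\cdot\nu$ and $c'=\om'\cdot\nu$. Let $\om^\sharp=2c\nu-\om$ be the mirror direction, and let $h=(\om+\om')/|\om+\om'|$.

\begin{proposition}\label{prop:ex}
The following analytic kernels are glossy, for every $a_1>0$.
\begin{enumerate}[label=(\alph*)]
\item $f=P(\om,\om')+a_1\exp(\lambda\,\om^\sharp\cdot\om')$, where $\lambda>0$ and $P$ is any polynomial.
\item $f=a_0+a_1\dfrac{\gamma(c)\gamma(c')}{(1-bh_3^2)^2}$, where $a_0\ge0$, $0<\alpha<1$, $b=1-\alpha^2$ and
\[
\gamma(c)=\frac1{c+\sqrt{\alpha^2+bc^2}} .
\]
\end{enumerate}
\end{proposition}

The lobe in (a) is a spherical Gaussian. By the Weierstrass theorem, every continuous reflection law on the closed hemisphere is a uniform limit of laws of this type. The law (b) is a Lambertian term plus the GGX microfacet model of roughness $\alpha$ \cite{Walter}, with separable Smith shadowing and constant Fresnel factor. In Theorem~\ref{thm:main} all parameters may vary measurably along the wall, subject to \eqref{eq:brdf}.

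\begin{proof}[Proof of (a)]
Let $\tilde g$ equal $c'g$ on the upper hemisphere and $0$ on the lower one. If $Kg$ vanishes on an open set, then by analyticity $\int\exp(\lambda\om^\sharp\cdot\om')\tilde g(\om')\rd\om'$ is a polynomial in $\om$ on the whole sphere. By the Funk--Hecke formula, the kernel $\exp(\lambda\om\cdot\om')$ multiplies spherical harmonics of each degree by a positive number. So $\tilde g$ is a finite sum of spherical harmonics. It vanishes on a hemisphere, and hence identically.
\end{proof}

\begin{proof}[Proof of (b)]
We expand in the azimuth, continue each mode to complex polar angles, and obtain an Abel equation from the jump across a cut.

\emph{Step 1: azimuthal modes.} Let $\theta,\theta'$ be the polar angles, let $s=\sin\theta$ and $s'=\sin\theta'$, and let $\phi$ be the difference of the azimuths. Then
\[
\frac1{(1-bh_3^2)^2}=\Big(1+\frac n{u+v\cos\phi}\Big)^2,\qquad n=b(c+c')^2,\quad u=2+2cc'-n,\quad v=2ss' .
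\]
Put $r=\sqrt{u^2-v^2}$. Direct computation gives $r=2(c+c')\sqrt\Delta$, where
\begin{equation}\label{eq:Delta}
\Delta=\Big(1-b\cos^2\frac{\theta+\theta'}2\Big)\Big(1-b\cos^2\frac{\theta-\theta'}2\Big)=1-b(1+cc')+\frac{b^2}4(c+c')^2 .
\end{equation}
For $m\ge0$, the Fourier coefficients of order $\pm m$ of $(u+v\cos\phi)^{-1}$ equal $r^{-1}((r-u)/v)^m$. Differentiating in $u$, we find that those of $(1-bh_3^2)^{-2}$ are
\begin{equation}\label{eq:km}
k_m(\theta,\theta')=\delta_{m0}+\Big(\frac{r-u}v\Big)^m\Big(\frac{2n}r+\frac{mn^2}{r^2}+\frac{n^2u}{r^3}\Big).
\end{equation}

Suppose that $Kg$ vanishes on an open set. It is analytic, so it vanishes on the open hemisphere. Let $g_m\in L^1(0,\pi/2)$ be the azimuthal Fourier coefficient of order $m$ or $-m$ of $s'c'\gamma(c')g$. Then, for some constant $C$,
\begin{equation}\label{eq:Fm}
F_m(c):=s^m\int_0^{\pi/2}k_m(\theta,\theta')g_m(\theta')\rd\theta'=\delta_{m0}\,C\Big(c+\sqrt{\alpha^2+bc^2}\Big),\qquad 0<c<1 .
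\end{equation}
We must show that $g_m=0$.

\emph{Step 2: continuation.} Define $\beta>0$ by $\cosh(\beta/2)=b^{-1/2}$. By \eqref{eq:Delta}, $\Delta$ is a quadratic polynomial in $c$ with roots $\cos(\pm\theta'+i\beta)$. Both lie on the half ellipse
\[
\mathcal E=\{\cos(t+i\beta):|t|\le\pi/2\},
\]
whose complement is connected and contains $[-1,1]$. So $\sqrt\Delta$ continues from $(0,1)$ to a holomorphic function of $c\in\mathbb C\setminus\mathcal E$.

In \eqref{eq:km} the factors $c+c'$ in the denominators cancel against $n$. Also $s(r-u)/v=(r-u)/(2s')$. This stays locally bounded as $s'\to0$, because $r-u$ is smooth in $c'$ and vanishes identically at $c'=1$. Hence $F_m$ is holomorphic on $\mathbb C\setminus\mathcal E$.

By \eqref{eq:Fm}, $(F_0-Cc)^2=C^2(\alpha^2+bc^2)$ there. The curve $\mathcal E$ meets the imaginary axis only at $\pm i\sinh\beta=\pm2i\alpha/b$, so it does not contain $i\alpha/\sqrt b$. If $C\ne0$, the right side has a simple zero at that point, which a square cannot have. Thus $C=0$, and $F_m\equiv0$ on $\mathbb C\setminus\mathcal E$ for every $m$.

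\emph{Step 3: the jump.} Fix $t_0\in(0,\pi/2)$. Write $\theta=\tau+i\beta$, with $\tau$ in the thin rectangle
\[
\N=\{t_0<\operatorname{Re}\tau<\pi/2+\varepsilon,\ |\operatorname{Im}\tau|<\varepsilon\}.
\]
The curve $\mathcal E$ corresponds to the slit $(t_0,\pi/2]$. For $\theta'<t_0$ the function $\Delta$ has no zero in $\N$, so these $\theta'$ contribute to $F_m$ a function holomorphic on all of $\N$.

Now let $\theta'\in[t_0,\pi/2]$. By \eqref{eq:Delta}, $r^2$ is $\tau-\theta'$ times a nonvanishing analytic function. Expand \eqref{eq:km} in powers of $r$. The two terms of order $r^{-2}$ cancel, and the coefficient of $r^{-3}$ is $(-u/v)^mn^2u$. It is nonzero at $\tau=\theta'$, where $u^2=v^2\neq0$ and $n\ne0$. Therefore
\[
k_m=E(\tau,\theta')+O(\tau,\theta')\,(\tau-\theta')^{-3/2},\qquad O(\theta',\theta')\ne0,
\]
with $E$ and $O$ analytic. The last term has the $\tau$-primitive $\tilde O(\tau,\theta')(\tau-\theta')^{-1/2}$, where $\tilde O$ is analytic and $\tilde O(\theta',\theta')=-2O(\theta',\theta')$.

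Since $F_m=0$ on the connected slit rectangle, the function
\[
\tau\mapsto\int_{t_0}^{\pi/2}\tilde O(\tau,\theta')(\tau-\theta')^{-1/2}g_m(\theta')\rd\theta'
\]
has a derivative that extends holomorphically to $\N$. It thus extends itself, and its jump across the slit is zero:
\[
\int_t^{\pi/2}\tilde O(t,\theta')(\theta'-t)^{-1/2}g_m(\theta')\rd\theta'=0\qquad\text{for a.e.\ }t\in(t_0,\pi/2).
\]
Multiply by $(t-t_1)^{-1/2}$, integrate over $t\in(t_1,\pi/2)$, and differentiate in $t_1$. As $\tilde O$ is smooth and nonzero on the diagonal, this yields $|g_m(t_1)|\le C'\int_{t_1}^{\pi/2}|g_m|$ for almost every $t_1\in(t_0,\pi/2)$. Gronwall's lemma gives $g_m=0$ on that interval. Letting $t_0\to0$ finishes the proof.
\end{proof}

\section{Reconstructing a Lambertian scene}\label{sec:lambert}

In this section $f=a(z)/\pi$, with albedo $0\le a\le\kappa<1$. Light is emitted and measured on a flat patch: a nonempty open set $\Gamma\subset S^\circ$ that lies in $\{x_3=0\}$ and has inner normal $e_3$. Neither the source nor the detector resolves directions.

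Denote by $G$ also the operator on $L^2(S)$ with kernel \eqref{eq:G}. It is self-adjoint and $\|G\|\le1$. A diffuse source $g$ on $\Gamma$ produces the radiosity $B=g+aGB$, and we record the irradiance $Rg=(GB)|_\Gamma$. This is the time integral of the usual NLOS impulse response. Since $G$ vanishes on $\Gamma\times\Gamma$,
\begin{equation}\label{eq:R}
R=\one_\Gamma GTG\one_\Gamma,\qquad T=(I-aG)^{-1}a=\sqrt a\,\big(I-\sqrt a\,G\sqrt a\big)^{-1}\sqrt a .
\end{equation}
The bounded operator $T$ contains the interreflections of all orders.

We say that the scene is \emph{unobstructed} from $\Gamma$ if there is an open set $Y\subset S^\circ\cap\{z_3>0\}$ such that:
\begin{enumerate}[label=(U\arabic*)]
\item $\overline Y\setminus Y$ has zero area, and $a$ is continuous and positive on $Y$;
\item every point of $\Gamma$ is joined to every point of $Y$ by a regular ray;
\item $a(z)G(x,z)=0$ for almost every $(x,z)\in\Gamma\times(S\setminus Y)$.
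\end{enumerate}
In other words, a reflecting point is seen from all of $\Gamma$ or from none of it. This is the no-occlusion assumption of the linear theory \cite{Marco}. Examples are reliefs or plates in front of a black background, and polyhedral rooms that are strictly star-shaped with respect to the points of $\Gamma$. Points of $Y$ may shadow one another, and the part of the scene that is invisible from $\Gamma$ is arbitrary.

\begin{theorem}[Unique reconstruction of Lambertian surfaces]\label{thm:lambert}
Let two Lambertian scenes be unobstructed from the same flat patch $\Gamma$. If $R_1=R_2$, then $\overline{Y_1}=\overline{Y_2}$, and $a_1=a_2$ on $Y_1\cap Y_2$.
\end{theorem}

\begin{remark}
The surface $Y$ need only face $\Gamma$. It may be a plate perpendicular to the plane of $\Gamma$, for instance, which admits no mirror path from $\Gamma$ to $\Gamma$ and lies in the missing cone.
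\end{remark}

The idea is to continue the source and the detector analytically off the wall, until they touch $Y$. Let $y^*=(y_1,y_2,-y_3)$, and put $\widehat Y=\overline Y\cup\overline Y^{\,*}$. For $y,\tilde y\notin\widehat Y$ define
\begin{equation}\label{eq:k}
\Phi(y,z)=\frac1{|y-z|\,|y^*-z|},\qquad k_y(z)=\one_Y(z)\,\frac{z_3}{2\pi}\,\partial_{\nu(z)}\Phi(y,z),\qquad N(y,\tilde y)=\langle Tk_{\tilde y},k_y\rangle .
\end{equation}
Fix $x_0\in\Gamma$. Near $x_0$ the boundary lies in $\{x_3=0\}$, so $x_0\notin\widehat Y$. The first lemma continues the data, and the second describes their behaviour at $Y$.

\begin{lemma}\label{lem:cont}
Let $\mathcal O$ be the component of $\rr^3\setminus(\widehat Y_1\cup\widehat Y_2)$ containing $x_0$. If $R_1=R_2$, then $N_1=N_2$ on $\mathcal O\times\mathcal O$.
\end{lemma}

\begin{lemma}\label{lem:blow}
Let $p\in Y$, and let $y$ tend to $p$ along the open segment $(x_0,p)$. Then
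\[
\|k_y\|_{L^2(S)}\to\infty\qquad\text{and}\qquad\frac{N(y,y)}{\|k_y\|_{L^2(S)}^2}\to a(p).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lambert}]
Suppose $\overline{Y_1}\ne\overline{Y_2}$, say $Y_1\not\subset\overline{Y_2}$. By (U2), the directions from $x_0$ to $Y_1\setminus\overline{Y_2}$ form a nonempty open set. By (G2) and (U1), we can choose $p\in Y_1\setminus\overline{Y_2}$ such that $(x_0,p)$ misses $\overline{Y_2}\setminus Y_2$. This segment lies in $\Omega_1$, so it also misses $\overline{Y_1}$.

If the segment contains a point $p'\in Y_2$, then $p'\notin\overline{Y_1}$, and $(x_0,p')$ lies in $\Omega_1\cap\Omega_2$. In that case we replace $p$ by $p'$ and exchange the indices. We may therefore assume that $p\in Y_1\setminus\widehat Y_2$ and $(x_0,p)\subset\mathcal O$. As $y\to p$ along the segment, $N_1(y,y)\to\infty$ by Lemma~\ref{lem:blow}, while $N_2(y,y)$ stays bounded. This contradicts Lemma~\ref{lem:cont}, so $\overline{Y_1}=\overline{Y_2}$.

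Now $Y_1$ and $Y_2$ differ by a null set. Two $C^1$ surfaces have the same tangent planes almost everywhere on their intersection, so $\|k_y\|$ is the same for both scenes. If $p\in Y_1\cap Y_2$, then $(x_0,p)\subset\mathcal O$, and the two lemmas give $a_1(p)=a_2(p)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cont}]
For $x\in\Gamma$ we have $\Phi(x,z)=|x-z|^{-2}$. By (U2) and \eqref{eq:G}, for $z\in Y$,
\[
k_x(z)=\frac{z_3\,(x-z)\cdot\nu(z)}{\pi|x-z|^4}=G(x,z).
\]
By (U3), $\sqrt a\,G(x,\cdot)=\sqrt a\,k_x$ for almost every $x\in\Gamma$. In view of \eqref{eq:R}, the kernel of $R$ is the restriction of $N$ to $\Gamma\times\Gamma$. Hence $N_1=N_2$ there.

Write $y'=(y_1,y_2)$. Elementary integration gives
\[
\Phi(y,z)=\frac1{2\pi}\int_0^{2\pi}\frac{\mathrm d\vartheta}{|y'-z'|^2+y_3^2+z_3^2-2y_3z_3\cos\vartheta}.
\]
This is the average over a circle of the Newtonian kernel of $\rr^4$, with $y_3$ as the distance to the axis of rotation. So $\Phi$ is even in $y_3$ and solves
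\begin{equation}\label{eq:wein}
\Delta_yU+\frac1{y_3}\,\partial_{y_3}U=0 .
\end{equation}
The map $y\mapsto k_y\in L^2(S)$ is real analytic off $\widehat Y$. Therefore $N$ is real analytic, and in each of its two arguments it is an even solution of \eqref{eq:wein}.

Let $U=\sum_jU_j(y')y_3^{2j}$ be an even analytic solution of \eqref{eq:wein} near $x_0$. Comparing coefficients gives
\[
(2j+2)^2U_{j+1}=-\Delta_{y'}U_j .
\]
So $U$ vanishes near $x_0$ if it vanishes on $\Gamma$. Apply this to $N_1-N_2$, first in $y$ with $\tilde y\in\Gamma$ fixed, and then in $\tilde y$. We obtain $N_1=N_2$ near $(x_0,x_0)$, and by analyticity on $\mathcal O\times\mathcal O$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blow}]
Put $\delta=|y-p|$, $d=|y-z|$ and $d^*=|y^*-z|$. For $z\in Y$,
\[
k_y(z)=\frac{z_3}{2\pi}\left(\frac{(y-z)\cdot\nu(z)}{d^3\,d^*}+\frac{(y^*-z)\cdot\nu(z)}{d\,(d^*)^3}\right).
\]
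Let $|z-p|\le\delta$. The surface is $C^1$ and the segment is transversal to it. So for small $\delta$,
\[
c\delta\le(y-z)\cdot\nu(z)\le d\le2\delta,
\]
where $c>0$ denotes constants independent of $\delta$. Moreover $z_3\to p_3>0$ and $d^*\to2p_3$. The first term in $k_y$ is then at least $c\delta^{-2}$, and the second is $O(\delta^{-1})$. These points $z$ cover an area of at least $c\delta^2$, so $\|k_y\|^2\ge c\delta^{-2}$.

Outside any fixed neighbourhood of $p$, the functions $k_y$ stay bounded. The unit vectors $\varphi_y=k_y/\|k_y\|$ thus concentrate at $p$. From $T=a+TGa$ we get
\[
\frac{N(y,y)}{\|k_y\|^2}=\langle a\varphi_y,\varphi_y\rangle+\langle TG(a\varphi_y),\varphi_y\rangle .
\]
The first term tends to $a(p)$. To see that the second tends to zero, it suffices to show that $\|G\one_\N\|\to0$ as a neighbourhood $\N$ of $p$ in $S$ shrinks to $p$.

Schur's test and \eqref{eq:G} give
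\[
\|G\one_\N\|^2\le\sup_z\int_\N G(z,z')\rd S(z').
\]
Given $\varepsilon>0$, choose a neighbourhood $\N_0$ of $p$ in $S$ on which $|(z'-z)\cdot\nu(z)|\le\varepsilon|z'-z|$. Let $\N\subset\N_0$. For $z\in\N_0$ the integral is at most $\pi^{-1}\mu_z\{\om:\om\cdot\nu(z)\le\varepsilon\}=\varepsilon^2$. For $z\notin\N_0$ it is at most $|\N|/(\pi\operatorname{dist}(\N,S\setminus\N_0)^2)$, which tends to zero as $\N$ shrinks. This proves the claim.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have studied the inverse problem for the rendering equation with all orders of reflection. For analytic glossy walls, steady measurements at one small aperture determine the entire scene, however many corners it has. For Lambertian walls without partial occlusion, direction-free measurements on a flat patch determine the surfaces facing it, whatever their orientation. Several questions are not settled here.

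\begin{itemize}
\item \emph{Stability.} Each corner costs an analytic continuation and, for the laws of Section~\ref{sec:examples}, the inversion of a smoothing operator. We prove no stability estimate, and expect any such estimate to be weak and to deteriorate with the number of corners.
\item \emph{Lambertian scenes with partial occlusion.} Neither theorem applies when a shadow boundary on a reflecting surface moves with the source and no glossy relay is available. Remark~1 shows that steady data can then fail to determine the albedo, and indeed can do so even in a convex room if the relay is curved. Uniqueness from time-resolved data in general Lambertian scenes remains open.
\item \emph{Other reflection laws.} We have not verified \eqref{eq:glossy} for the Beckmann distribution or for an angle-dependent Fresnel factor. Ideal mirrors and scattering in the interior of the room are outside the model.
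\end{itemize}

\end{document}
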